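\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\calL}{\mathcal L}
\newcommand{\calP}{\mathcal P}
\newcommand{\vd}{\vec d}
\newcommand{\vdp}{\vec d\,'}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\es}{\overset{L}{\hookrightarrow}}

\begin{document}
\title{Whitney spheres and embeddings between hypersurface complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ganatra and Siegel conjectured a combinatorial criterion for Liouville embeddings between normal crossing divisor complements in $\CP^n$, and proved it under an upper bound on the degree of the target. We remove this bound whenever the source divisor has no hyperplane component, whenever $n\le 3$, and in all other cases outside an explicit range of small degrees. We also classify symplectic embeddings between these domains completely. The main tool is a sharp index and area constraint on Lagrangian spheres in $\CP^n$ with one double point.
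\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

Divisor complements in projective space are a natural testing ground for the question of when one exact symplectic manifold fits inside another. Fix $n\ge2$. For a tuple $\vd=(d_1,\dots,d_k)$ of positive integers, let $X_{\vd}$ be the Weinstein domain complementary to $k$ generic hypersurfaces in $\CP^n$ of these degrees, and put $|\vd|=\sum d_j$. (For $n=1$ this domain depends only on $|\vd|$.) Let $\vdp=(d'_1,\dots,d'_{k'})$ be a second tuple. Ganatra and Siegel posed the following.

\begin{problem}[{\cite[Problem 1.4]{GS}}]\label{prob}
Decide, in terms of $\vd$ and $\vdp$, whether $X_{\vd}$ admits a Liouville embedding, or a symplectic embedding, into $X_{\vdp}$.
\end{problem}

Write $\vd\preceq\vdp$ if
\begin{equation}\label{eq:order}
\vdp=d_1z_1+\dots+d_kz_k\qquad\text{for some }z_1,\dots,z_k\in\Z_{\ge0}^{k'}\setminus\{0\}.
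\end{equation}
This is the partial order of \cite{GS}, which is generated by repeating an entry and by merging two entries. Ganatra and Siegel construct an embedding whenever $\vd\preceq\vdp$. They prove that a Liouville embedding forces $\vd\preceq\vdp$ provided that $|\vd|,|\vdp|\ge n+1$ and
\begin{equation}\label{eq:GSrange}
|\vdp|<2|\vd|-n-1,
\end{equation}
and they conjecture that \eqref{eq:GSrange} is superfluous. They also treat irreducible source divisors and targets which are hyperplane complements. Embeddings between hyperplane complements were obstructed independently by Moreno and Zhou \cite{MZ}. For symplectic embeddings, \cite[Cor.~1.18]{GS} shows in the range $|\vd|,|\vdp|\ge n+1$ that $\gcd(\vd)$ must divide $\gcd(\vdp)$, and that this suffices if $\gcd(\vd)$ is an entry of $\vd$. We know of no further progress on Problem~\ref{prob}.

The obstruction in \cite{GS} comes from stretching the neck of a line along the boundary of the source, and is recalled in Theorem~\ref{thm:GSobs}. On its own it cannot prove the conjecture.

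\begin{example}
Let $n=4$, $\vd=(2,3)$ and $\vdp=(6)$, so that $\vd\not\preceq\vdp$. All the numerical conditions of Theorem~\ref{thm:GSobs} hold with $q=2$, $x_1=\dots=x_4=(1,1)$, $x_5=(0,2)$, $(y_1,\dots,y_5)=(1,1,1,1,2)$, and the map on $H_1$ given by $(u,v)\mapsto 3u-2v$.
\end{example}

\subsection{Main results}

Our first theorem makes no assumption on $|\vd|$ or $|\vdp|$.

\begin{thm}\label{thm:A}
Let $n\ge2$ and suppose that $d_j\ge2$ for all $j$. There is a Liouville embedding $X_{\vd}\es X_{\vdp}$ if and only if $\vd\preceq\vdp$.
\end{thm}

To allow hyperplanes, call $(J,a)$ a \emph{critical pair} if $J$ is a set of at least two indices $j$ with $d_j\ge2$, and
\[
\sum_{j\in J}2\lfloor d_j/2\rfloor\ \le\ d'_a\ <\ \sum_{j\in J}d_j\ \le\ 2n+1 .
\]

\begin{thm}\label{thm:B}
Let $n\ge2$ and $|\vd|,|\vdp|\ge n+1$. Suppose that $n\le3$, or that there is no critical pair. There is a Liouville embedding $X_{\vd}\es X_{\vdp}$ if and only if $\vd\preceq\vdp$.
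\end{thm}

So the conjecture holds in real dimensions four and six. It holds in every dimension if $\vd$ has no odd entry in $[3,2n-1]$, or if $\vd$ has at most one entry larger than $1$, or if $\vdp$ has no entry in $[4,2n]$. We do not prove it in full; the remaining cases are described in \S\ref{sec:ext}. Since the embeddings constructed in \cite{GS} are Weinstein embeddings, both theorems also hold in the Weinstein category.

The symplectic half of Problem~\ref{prob} has a complete answer.

\begin{thm}\label{thm:C}
Let $n\ge2$ and let $\vd,\vdp$ be arbitrary. There is a symplectic embedding of $X_{\vd}$ into $X_{\vdp}$ if and only if every entry of $\vdp$ lies in the additive semigroup generated by $d_1,\dots,d_k$.
\end{thm}

For example, $X_{(2,3)}$ does not embed symplectically into the ball $X_{(1)}$, although $\gcd(2,3)=1$.

\subsubsection{Obstructions}
A \emph{Whitney sphere} is a Lagrangian immersion of $S^n$ whose only self-intersection is one transverse double point. Let $S\subset\CP^n$ be its image. A \emph{teardrop class} is a class $f\in H_2(\CP^n,S)$ whose boundary generates $H_1(S)\cong\Z$. Its \emph{index} $\delta(f)$ is the expected dimension of the space of unparametrized holomorphic discs with one corner in class $f$. We normalize the Fubini--Study form $\omega$ so that lines have area $1$.

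\begin{thm}\label{thm:W}
For $n\ge2$, every Whitney sphere in $\CP^n$ has a teardrop class $f$ with
\[
\delta(f)\in\{0,n-1\}\qquad\text{and}\qquad 0<\omega(f)<\tfrac12 .
\]
\end{thm}

The constant $\frac12$ is sharp, by the examples in \S\ref{sec:model}. The index dichotomy is the projective counterpart of a phenomenon studied in $\C^n$ by Ekholm and Smith \cite{ES1,ES2}, and index $0$ does occur for odd $n$ \cite{EEMS}. Our proof of it uses the moduli space behind the quantum module structure of Biran and Cornea \cite{BC}, in the spirit of the restrictions on Lagrangians in $\CP^n$ due to Seidel \cite{Se1} and Biran \cite{Bi}. The area bound comes from a Borsuk--Ulam argument. For area bounds on nonpositively curved Lagrangians, see Cieliebak and Mohnke \cite{CM}. No virtual perturbations are used.

Theorem~\ref{thm:W} applies to Problem~\ref{prob} because each component of degree at least two gives a Whitney sphere in $X_{\vd}$. After embedding $X_{\vd}$ into $X_{\vdp}\subset\CP^n$, we intersect the resulting teardrop classes with the target divisor. Apart from one exceptional case, this produces the vectors $z_j$ of \eqref{eq:order} directly.

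\subsubsection{Constructions}
All the embeddings we need come from those of \cite{GS}, together with the operation of filling in divisor components.

\medskip
We fix notation in \S\ref{sec:stage} and prove Theorem~\ref{thm:W} in \S\ref{sec:W}. The obstructions for Theorems~\ref{thm:A} and~\ref{thm:C} are in \S\ref{sec:I}, and those for Theorem~\ref{thm:B} are in \S\ref{sec:II}. The proofs are completed in \S\ref{sec:constr}.

\section{Setting the stage}\label{sec:stage}

Put $M=\CP^n$ and let $L\in H_2(M)$ be the class of a line. Vectors are compared entrywise, $|x|$ is the sum of the entries of $x$, and $e_j$ is the $j$th unit vector.

\subsection{Divisor complements}
Let $D=D_1\cup\dots\cup D_k$ be a simple normal crossing divisor with $D_j=\{F_j=0\}$ of degree $d_j$. For $w\in\R^k_{>0}$ with $w\cdot\vd=1$, the function $\phi_w=-\sum w_j\log\|F_j\|$ is exhausting on $M\setminus D$. A positive multiple $\la_w$ of $-d^\C\phi_w$ is a primitive of $\omega$. Its Liouville field is a multiple of the gradient of $\phi_w$, so the backward Liouville flow exists for all time. For a $2$-chain $u$ with boundary in $M\setminus D$, write $u\cdot D=(u\cdot D_1,\dots,u\cdot D_k)$. Stokes' theorem gives
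\begin{equation}\label{eq:stokes}
\omega(u)=w\cdot(u\cdot D)+\int_{\partial u}\la_w .
\end{equation}

Taking all $w_j=1/|\vd|$, we get the Liouville domain $(X_{\vd},\la)$ as a large sublevel set. A path of such divisors gives a Liouville homotopy; see \cite[\S4]{Se2} and \cite[\S2.4]{GS}. Intersection numbers identify $H_2(M,X_{\vd})$ with $\Z^k$ and send $L$ to $\vd$. Thus $H_1(X_{\vd})=\Z^k/(\vd)$, and we write $[x]$ for the boundary of $x\in\Z^k$. Objects attached to $\vdp$ carry a prime.

An embedding $\iota:X_{\vd}\to X_{\vdp}$ is \emph{symplectic} if $\iota^*\la'-e^\rho\la$ is closed for some $\rho\in\R$. It is \emph{Liouville} if this form is exact. By Moser's argument, Liouville homotopic domains Liouville embed into each other, so the choice of $D$ and $D'$ does not matter.

\subsection{Two results of Ganatra and Siegel}
We use the numbering of the arXiv version of \cite{GS}.

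\begin{thm}[{\cite[Thm.~1.15]{GS}}]\label{thm:GSemb}
If $\vd\preceq\vdp$, there is a Weinstein embedding, and hence a Liouville embedding, of $X_{\vd}$ into $X_{\vdp}$.
\end{thm}

\begin{thm}[{\cite[Thm.~1.11 and \S5.2]{GS}}]\label{thm:GSobs}
Let $|\vd|,|\vdp|\ge n+1$ and let $\iota:X_{\vd}\es X_{\vdp}$. There are integers $q\ge1$ and $l$ with $|\vd|\le l\le|\vdp|$, and nonzero vectors $x_1,\dots,x_l\in\Z^k_{\ge0}$ and $y_1,\dots,y_l\in\Z^{k'}_{\ge0}$, such that
\[
\sum_i x_i=q\vd,\qquad\sum_i y_i=\vdp,\qquad\iota_*[x_i]=[y_i],\qquad\sum_i(|x_i|-1)\le(q-1)(n+1).
\]
\end{thm}

The last inequality is a rearrangement of their $q(|\vd|-n-1)\le l-n-1$. That their homomorphism $\Phi$ is $\iota_*$ is part of its construction in \cite[\S5.2]{GS}. We use Theorem~\ref{thm:GSobs} only in \S\ref{sec:II}.

\subsection{Polygons}
Let $\sigma:S^n\to M$ be a Whitney sphere with image $S\simeq S^n\vee S^1$ and double point $\sigma(p_+)=\sigma(p_-)$. Since $\omega$ vanishes on $H_2(S)$, there is an exact sequence
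\[
0\to\Z L\to H_2(M,S)\to H_1(S)\to0 .
\]
Hence $L$ and any teardrop class form a basis of $H_2(M,S)$.

A \emph{polygon} is a map $(\D,\partial\D)\to(M,S)$ whose boundary lifts to $S^n$ except at finitely many \emph{corners}, where the lift jumps between $p_+$ and $p_-$. Conditions at boundary points always refer to this lift. The \emph{index} of a polygon is the expected dimension of its moduli space modulo reparametrization.

We use Gromov compactness and the index formula for holomorphic polygons; see \cite{IS} and \cite[\S4]{AJ}. The index has the following properties.
\begin{itemize}
\item A polygon without corners in class $L$ has index $3n-1$.
\item Gluing polygons of indices $i$ and $i'$ at a corner gives index $i+i'+1$.
\item For fixed boundary data, the index is a constant plus twice the relative Chern number.
\end{itemize}
In particular, for a teardrop class $f$,
\begin{equation}\label{eq:dual}
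\delta(f)+\delta(L-f)=3n-2 .
\end{equation}
When $n$ is even, the parity of $\delta$ records the sign of the double point, and this sign is fixed by $[S]\cdot[S]=0$ (compare \cite[\S2.1]{ES1}). So $\delta$ is then odd, as it is for the standard Whitney sphere.

\section{A constraint on Whitney spheres}\label{sec:W}

\subsection{Simple polygons}
A holomorphic disc in a primitive class need not be somewhere injective, because its interior may cross the Lagrangian along an arc. This phenomenon was analyzed by Lazzarini \cite{La}, and for immersions by Perrier \cite{Pe}, whose results could replace this subsection when $n\ge3$. We instead remove such arcs by perturbing $S$, which works for all $n\ge2$.

Extend $\sigma$ to a symplectic immersion $\Psi$ of a neighborhood of the zero section of $T^*S^n$. Let $\mathcal H$ be the Fr\'echet space of smooth functions on $S^n$ vanishing to infinite order at $p_\pm$. For $C^2$-small $h\in\mathcal H$, the image $S_h$ of the graph of $dh$ is a Whitney sphere. The areas and indices of its teardrop classes do not depend on $h$.

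\begin{lemma}\label{lem:noarc}
There are arbitrarily small $h\in\mathcal H$ such that $v^{-1}(S_h)$ is totally disconnected for every nonconstant holomorphic map $v$ from an open disc to $M$.
\end{lemma}

\begin{proof}
Cover $S^n\setminus\{p_\pm\}$ by the interiors of countably many small closed coordinate cubes $Q$ which avoid $p_\pm$. We may assume that $\Psi$ embeds a fixed closed codisc bundle over each $Q$ into an affine chart, with image $V_Q$. Let $\mathcal K_Q$ be the compact set of holomorphic maps $v:\{|z|<2\}\to V_Q$, and write $\Psi^{-1}v=(x_v,y_v)$ in cotangent coordinates.

On $\D$ these maps have a common Lipschitz constant $\Lambda\ge1$ for the sup norm on the target. Truncating Taylor series at degree $O(\log(1/\eps))$ and rounding the coefficients shows that $\mathcal K_Q$ has an $\eps$-net of size $\exp(O(\log^2\eps))$ for the uniform distance on $\D$.

Call $h$ \emph{$(Q,\eta)$-bad} if there are $v\in\mathcal K_Q$ and a compact connected set $\Gamma\subset\D$ such that $y_v=dh(x_v)$ on $\Gamma$ and $x_v(\Gamma)$ has diameter at least $\eta$. If the conclusion of the lemma fails for $h$, then some $v^{-1}(S_h)$ contains arbitrarily small nontrivial continua avoiding the preimage of the double point. After rescaling the domain, we see that $h$ is bad for some $Q$ and some rational $\eta>0$. Each bad set is closed, because Hausdorff limits of continua are continua. By Baire's theorem it suffices to show that each bad set has empty interior.

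Fix $h_0$ and $m\ge2$. Let $\chi$ be a bump function supported in $(-1,1)^n$ and equal to $1$ near $[-\frac12,\frac12]^n$. For a large integer $K$ put
\[
h=h_0+K^{-m-1}\sum_\alpha\chi(Kx-\alpha)\,\langle a_\alpha,Kx-\alpha\rangle .
\]
The sum runs over those $\alpha\in\Z^n$ with $\alpha/K$ within $1/K$ of $Q$, and the $a_\alpha$ are independent and uniform in $[-1,1]^n$. Then $\|h-h_0\|_{C^m}=O(1/K)$.

For $x\in Q$, let $\alpha$ be a lattice point nearest to $Kx$. Then $dh(x)$ equals $K^{-m}a_\alpha$ plus terms not involving $a_\alpha$. Points at distance at least $2/K$ involve disjoint sets of variables. So for $s$ points $x_i$ separated in this way, and any $y_i$,
\begin{equation}\label{eq:prob}
\operatorname{Prob}\bigl(|dh(x_i)-y_i|\le\eps'\text{ for all }i\bigr)\le(\eps'K^m)^{ns}.
\end{equation}

Suppose that $h$ is bad, with witnesses $v$ and $\Gamma$. The connected set $x_v(\Gamma)$ contains $s=\lfloor\eta K/5\rfloor$ points at mutual distance at least $5/K$. Draw a square grid of mesh $1/(2\Lambda K)$ in $\C$. Since $\Gamma$ is connected and lies in no single square, each of its points is within $1/(\Lambda K)$ of a point of $\Gamma$ on a grid line. So there are $z_1,\dots,z_s\in\Gamma$ on grid lines such that the $x_v(z_i)$ are $3/K$-separated.

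Put $\eps=K^{-mn-2}$. Replace $v$ by a nearby element of the $\eps$-net of $\mathcal K_Q$. Replace each $z_i$ by a nearby point of an $\eps$-net of the grid lines in $\D$, which has $O(K/\eps)$ points. For the new data, the event in \eqref{eq:prob} occurs with $\eps'=O(\eps)$. Summing over all possible data, the probability that $h$ is bad is at most
\[
\exp(O(\log^2K))\,\bigl(CK\eps^{n-1}K^{mn}\bigr)^s\le\exp(O(\log^2K))\,(C/K)^s,
\]
where $C$ is independent of $K$ and we used $n\ge2$. This tends to $0$ as $K\to\infty$. Hence there are functions which are not bad and are arbitrarily $C^m$-close to $h_0$.
\end{proof}

From now on $S$ satisfies the conclusion of Lemma~\ref{lem:noarc}. Fix a compact neighborhood $U$ which deformation retracts onto $S$. We consider compatible almost complex structures $J$ which are standard on $U$.

\begin{lemma}\label{lem:simple}
A $J$-holomorphic polygon $u$ in a primitive class has an injective point mapping to $M\setminus U$.
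\end{lemma}

\begin{proof}
The set $u^{-1}(S)\cap\operatorname{Int}\D$ is locally compact and totally disconnected, hence zero-dimensional. Its complement $\Omega$ in $\operatorname{Int}\D$ is therefore connected \cite[Ch.~IV]{HW}.

The map $u:\Omega\to M\setminus S$ is proper. As in \cite[Prop.~2.5.1]{MS}, it factors as a proper branched cover of some degree $\kappa$, followed by a map which is injective off a discrete set. Thus $[u]$ is divisible by $\kappa$ in the Borel--Moore group $H_2^{BM}(M\setminus S)=H_2(M,S)$. So $\kappa=1$ and injective points are dense. Finally, $u$ leaves $U$ because $[u]\ne0$.
\end{proof}

The bundle $\mathcal O(1)$ is trivial on $U$. Let $H\subset M\setminus U$ be the zero set of a transverse smooth section of it. Choose points $p\in M\setminus(U\cup H)$ and $x\in S^n\setminus\{p_\pm\}$.

By Lemma~\ref{lem:simple} and the Sard--Smale argument of \cite[\S\S3.2, 3.4]{MS}, we can fix $J$ such that all lines and all polygons in primitive classes are regular. We can also arrange that each of the countably many incidence conditions below is cut out transversely. Here a \emph{line} is a $J$-holomorphic sphere in class $L$.

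\subsection{Degenerations}

\begin{lemma}\label{lem:limits}
Let $u_i$ be parametrized $J$-holomorphic discs without corners in class $L$, with $u_i(0)\in H\cup\{p\}$. A Gromov limit, with principal component $u_\infty$, is of one of the following types.
\begin{enumerate}
\item[(i)] The disc $u_\infty$ is constant and a line bubbles off at $0$.
\item[(ii)] The limit is a tree of regular polygons joined at corners. Each node cuts it into two parts, whose classes are the two teardrop classes $f$ and $g=L-f$ of area in $(0,1)$. A component with $a$ corners lies in class $L-af$ or $L-ag$, and has index $3n-1-a(\delta(f)+1)$ or $3n-1-a(\delta(g)+1)$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonconstant sphere uses all the area. Since $u_i(0)\notin U$, it must bubble off at $0$, which gives (i).

Otherwise $u_\infty$ is nonconstant, and by stability each node cuts the limit into two parts of area in $(0,1)$. If the node were not a corner, these parts would have classes in $\Z L$, which is impossible. So they have classes $f$ and $g$.

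A component therefore has class $L-af-bg$, where $a+b$ is its number of nodes. If $a,b\ge1$, its area is nonpositive. It is then a constant bubble with $a=b=1$, which is unstable. So $ab=0$, the class is primitive, and the component is regular. The index formula follows by gluing.
\end{proof}

In case (ii), the index $\delta$ of the class of a bubble tree is the sum of the indices of its components plus its number of inner nodes. Regularity gives
\begin{equation}\label{eq:lower}
\delta\ge0,\qquad\text{and}\qquad\delta\ge n-1\ \text{ if the boundary of the tree passes through }x.
\end{equation}

In case (i), the constant disc and the line are regular and meet transversely. The gluing theorem for an interior node then parametrizes all nearby discs by such configurations and a small complex gluing parameter. See \cite[Ch.~10]{MS}, and \cite[\S3.8]{FOOO} for this particular degeneration. We never glue at a corner.

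\subsection{The index}

\begin{prop}\label{prop:index}
There is a teardrop class $f$ with $0<\omega(f)<1$ and $\delta(f)\in\{0,n-1\}$.
\end{prop}

\begin{proof}
Let $\mathcal N$ be the space of pairs $(u,\tau)$, where $u$ is a parametrized disc without corners in class $L$, $\tau\in(0,1)$, and
\[
u(0)=p,\qquad u(\tau)\in H,\qquad u(-1)=x .
\]
It is a manifold of dimension $(3n+2)+1-2n-2-n=1$. Since $H$ avoids $p$ and $S$, bubbling must occur if $\tau$ tends to $0$ or $1$.

Limits of type (i) correspond to lines $v$ with $v(0)=p$, $v(1)\in H$ and $v(\infty)=\sigma(x)$. The number of these is odd, since the corresponding Gromov--Witten invariant is $1$. Each gives exactly one end of $\mathcal N$, because the condition $\tau>0$ fixes the argument of the gluing parameter. If there were no other ends, we would obtain a compact one-manifold with an odd number of boundary points. So there is a limit of type (ii) with $b\ge1$ bubble trees attached to $u_\infty$.

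Let $\delta_1,\dots,\delta_b$ be the indices of their classes. Before imposing constraints, the parametrized polygon $u_\infty$ moves in a space of dimension $3n+2-\sum(\delta_i+1)$. The condition $u_\infty(0)=p$ has codimension $2n$. Next, either $u_\infty$ meets $H$ along $(0,1)$, or $\tau\to1$ and $u_\infty$ has a corner at $1$. Each alternative has codimension one.

If there is no corner at $-1$, then $u_\infty(-1)=x$, which has codimension $n$. So $\sum(\delta_i+1)\le1$, and \eqref{eq:lower} gives $\delta_1=0$.

A corner at $-1$ has codimension one, so in that case $\sum(\delta_i+1)\le n$. The tree attached at $-1$ passes through $x$, and \eqref{eq:lower} shows that its index is $n-1$.
\end{proof}

\subsection{The area}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
Let $f$ be as in Proposition~\ref{prop:index}, put $g=L-f$, and suppose that $\omega(f)\ge\frac12$. For $a\ge2$, the class $L-af$ has nonpositive area. A component in class $L-ag$ would have negative index, because $\delta(g)\ge2n-1$ by \eqref{eq:dual}. Hence a nodal limit of type (ii) consists of exactly two teardrops, with the bubble attached at a point $\zeta\in\partial\D$.

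Let $\calP$ be the $3n$-manifold of parametrized discs without corners in class $L$ such that $u(0)\in H$. Put
\[
B=\{(v,y): v\text{ a parametrized line},\ y\in S^n,\ v(0)\in H,\ v(\infty)=\sigma(y)\}/\R_{>0},
\]
where $\R_{>0}$ rescales the domain. This is a closed $(3n-1)$-manifold. By gluing, $\widehat\calP=\calP\cup B$ is a topological manifold with boundary $B$. The involution $z\mapsto-z$ of the domain acts freely on $\widehat\calP$, since all these curves are simple.

Define the barycenter
\[
\Theta(u)=\int_\D z\,|du|^4\Big/\int_\D|du|^4\in\C .
\]
Along a sequence which bubbles at a single point, the denominator diverges while $du$ stays bounded away from that point. So $\Theta$ converges to the bubbling point. In particular, $\Theta$ extends continuously by $0$ to $B$.

Put $\Theta'=(\Theta,0)\in\R^{n-1}$ if $n\ge3$, and $\Theta'=\operatorname{Re}\Theta$ if $n=2$. Consider
\[
F:\widehat\calP\to\R^{n-1}\times S^n\times S^n,\qquad F(u)=(\Theta'(u),u(1),u(-1)),\qquad F(v,y)=(0,y,y).
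\]
This map is equivariant for the involution of the target which negates the first factor and swaps the other two.

We claim that $F^{-1}(0,x,x)$ is compact. A divergent sequence in it has a subsequence converging to two teardrops, with $\Theta\to\zeta\in\partial\D$. For $n\ge3$ this contradicts $\Theta=0$. For $n=2$ it forces $\zeta=\pm i$. Then $u_\infty$ is a parametrized teardrop with its corner at $\pm i$, with $u_\infty(0)\in H$ and $u_\infty(\pm1)=x$. Its index $\delta$ is $1$ or $3$, so it lies in a regular space of dimension $\delta+2-2-4<0$. This proves the claim.

Pull back the equivariant mod $2$ Thom class of the fixed point $(0,x,x)$. By the claim, we obtain a compactly supported class
\[
\Xi\in H^{3n-1}_c(\widehat\calP/\pm;\Z/2).
\]
Any such class evaluates to zero on the boundary $B/\pm$.

On the other hand, $F|_B$ factors through the fixed locus $\{0\}\times\mathrm{diagonal}$. The normal space to this locus at $(0,x,x)$ is the sum of $2n-1$ copies of the sign representation. Let $\beta\in H^1(B/\pm;\Z/2)$ classify the double cover, and let $B_x\subset B$ be the locus $y=x$. It follows that
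\[
\langle\Xi,[B/\pm]\rangle=\langle\beta^{2n-1},[B_x/\pm]\rangle .
\]
Deform $J$ to the standard complex structure, and deform the section defining $H$ to a linear one through sections which do not vanish at $\sigma(x)$. Lines cannot bubble, so this gives a compact equivariant cobordism with free involution. At the end, $\sigma(x)$ is the origin of $\C^n=M\setminus H$, and the lines are $z\mapsto\xi/z$ with $\xi\in\C^n\setminus\{0\}$. So $B_x$ becomes $S^{2n-1}$ with the antipodal map, and the number above equals $1$. This is a contradiction.
\end{proof}

\section{Hypersurface complements I: sources without hyperplanes}\label{sec:I}

Put $X=X_{\vd}$ and $X'=X_{\vdp}$. Entries equal to $1$ are allowed until \S\ref{sec:completeI}.

\subsection{Whitney spheres in divisor complements}\label{sec:model}
Call $c\in\Z^k$ \emph{admissible} if $c\neq0$ and $0\le2c\le\vd$.

\begin{lemma}\label{lem:model}
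For each admissible $c$ there is a Whitney sphere $S_c\subset X$ with a teardrop class of index $n-1$ whose image in $H_2(M,X)=\Z^k$ is $c$. If $2|c|<|\vd|$, we can arrange that $\la$ vanishes on $H_1(S_c)$.
\end{lemma}

\begin{proof}
Let $\Delta\subset\{\operatorname{Re}\zeta>0\}\cup\{0\}$ be a closed disc containing $1$ in its interior. Suppose that it agrees with the sector $|\arg\zeta|\le\pi/4$ near $0$ and has smooth boundary elsewhere. In the chart $\C^n=\{z_0\ne0\}$, put
\[
S=\{\zeta\xi:\zeta\in\partial\Delta,\ \xi\in S^{n-1}\subset\R^n\}.
\]
This is a standard model of the Whitney sphere. It is Lagrangian, because the primitive of $\omega$ proportional to $\operatorname{Im}(\bar z\cdot dz)/(1+\|z\|^2)$ pulls back to a one-form in the parameter of $\partial\Delta$ alone.

For fixed $\xi$, the disc $\Delta\xi$ is a holomorphic teardrop. Its area can be any number in $(0,\frac12)$, since a half-plane has area $\frac12$. Its linearized problem splits into a tangential part and $n-1$ normal summands. The tangential part contributes $0$ to the index, as for a planar teardrop with a convex corner. The kernel of a normal summand consists of holomorphic functions on $\Delta$ which vanish at $0$ and lie in $\zeta\R$ along the boundary. These are the real multiples of $\zeta$. A rank one problem with nonzero kernel is surjective, so the total index is $n-1$.

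Let $Q=z_1^2+\dots+z_n^2-z_0^2$. It does not vanish on $S$, and it has one simple zero on $\Delta\xi$. Take $F_j$ to be a small generic perturbation of
\[
Q^{c_j}z_0^{\,d_j-2c_j}.
\]
The resulting divisor $D$ has simple normal crossings, avoids $S$, and meets the teardrop in the vector $c$. By \eqref{eq:stokes}, the period of $\la$ on $S$ is $\omega(\Delta\xi)-|c|/|\vd|$. If $2|c|<|\vd|$, we choose $\Delta$ at the outset to make this zero.

Finally, join $D$ to the divisor defining $X$ by a path of simple normal crossing divisors. Moser's argument and the backward Liouville flow carry $S$ into $X$ through Whitney spheres avoiding the moving divisor. This preserves the index and the intersection numbers, and it multiplies the period by a positive constant.
\end{proof}

\subsection{Distinguished classes}
Fix a symplectic embedding $\iota:X\to X'\subset M$. The group $H_2(M,\iota X)$ is an extension of $H_1(X)$ by $\Z L$. Suppose that $x\in\Z^k=H_2(M,X)$ and $f\in H_2(M,\iota X)$ satisfy $\partial f=\iota_*[x]$. Represent them by surfaces bounding $\gamma$ and $\iota\gamma$, for a loop $\gamma\subset X$. Trivialize $TX$ along $\gamma$, and put
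\[
\nu(x,f)=c_1(f)-c_1(x)\in\Z .
\]
Changing $\gamma$ or the trivialization changes both relative Chern numbers equally. So $\nu$ is well defined and additive, and
\begin{equation}\label{eq:nu}
\nu(\vd,rL)=(r-1)(n+1),\qquad\nu(0,L)=n+1 .
\end{equation}
If $\partial f=\iota_*[c]$, then $f$ comes from a unique teardrop class of $\iota(S_c)$ whose boundary is oriented as in Lemma~\ref{lem:model}. Its index is
\begin{equation}\label{eq:ind}
\delta(f)=n-1+2\nu(c,f).
\end{equation}

Put $\epsilon=n/2$ for even $n$, and $\epsilon=(1-n)/2$ for odd $n$. Modulo $n+1$ we have $2\epsilon\equiv-1$ or $2\epsilon\equiv2$ respectively. Hence
\begin{equation}\label{eq:distinct}
0,\ \epsilon,\ 2\epsilon\ \text{ are distinct modulo }n+1 .
\end{equation}

Let $g_c$ be a teardrop class of $\iota(S_c)$ given by Theorem~\ref{thm:W}. Let $f_c$ be whichever of $g_c$ and $L-g_c$ has its boundary oriented as in Lemma~\ref{lem:model}. By \eqref{eq:dual} and \eqref{eq:ind}, exactly one of the following holds:
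\begin{itemize}
\item $f_c=g_c$ and $\nu(c,f_c)=0$;
\item $n$ is odd, $f_c=g_c$ and $\nu(c,f_c)=\epsilon$;
\item $n$ is even, $f_c=L-g_c$ and $\nu(c,f_c)=\epsilon$.
\end{itemize}
We call $c$ \emph{exceptional} in the last two cases, and \emph{reversed} in the last one. By \eqref{eq:nu} and \eqref{eq:distinct}, $f_c$ is the only class with boundary $\iota_*[c]$ and $\nu\in\{0,\epsilon\}$. Consequently $g_c$ is the only teardrop class of $\iota(S_c)$ with index $0$ or $n-1$.

Put $z_c=g_c\cdot D'\in\Z^{k'}$. For $d_j\ge2$ we abbreviate $f_{e_j}$ and $z_{e_j}$ to $f_j$ and $z_j$, and we call $j$ exceptional or reversed if $e_j$ is. Note that $\iota_*[e_j]=-[z_j]$ if $j$ is reversed, and $\iota_*[e_j]=[z_j]$ otherwise.

\begin{prop}\label{prop:classes}
Let $c$ be admissible.
\begin{enumerate}
\item We have $0\le2z_c\le\vdp$.
\item If $\iota$ is Liouville and $2|c|<|\vd|$, then $z_c\ne0$ and $2z_c\ne\vdp$.
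\item We have $f_c=\sum c_jf_j$. At most one index $j$ is exceptional, and it has $d_j\le3$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose $w\in\R^{k'}_{>0}$ with $w\cdot\vdp=1$, and flow $\iota(S_c)$ backward for time $t$ along the Liouville field of $\la'_w$. This is an isotopy through Whitney spheres in $M\setminus D'$. The continuation of $g_c$ remains the only teardrop class of index $0$ or $n-1$. So Theorem~\ref{thm:W} and \eqref{eq:stokes} give
\[
0<w\cdot z_c+e^{-t}\int_{\partial g_c}\la'_w<\tfrac12 .
\]
Let $t\to\infty$, and then let $w$ tend to $e_a/d'_a$ for each $a$.

(2) Take $t=0$ and all $w_a=1/|\vdp|$. The integral vanishes by Lemma~\ref{lem:model}, so $0<|z_c|/|\vdp|<\frac12$.

(3) Suppose that $c=c'+c''$ with all three vectors admissible. Then $\nu(c,f_{c'}+f_{c''})$ lies in $\{0,\epsilon,2\epsilon\}$, and it is congruent modulo $n+1$ to $\nu(c,f_c)\in\{0,\epsilon\}$. By \eqref{eq:distinct} these two numbers are equal. So $f_c=f_{c'}+f_{c''}$, and $c',c''$ are not both exceptional. The first claim follows by induction. For the others, take $c=e_i+e_j$, or $c=2e_j$ if $d_j\ge4$.
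\end{proof}

\subsection{Completing the obstruction}\label{sec:completeI}

\begin{prop}\label{prop:I}
Suppose that all $d_j\ge2$. If there is a symplectic embedding $\iota:X\to X'$, then $\vdp=\sum d_j\tilde z_j$ for some $\tilde z_j\in\Z^{k'}_{\ge0}$. If $\iota$ is Liouville, all the $\tilde z_j$ can be chosen nonzero.
\end{prop}

\begin{proof}
The class $\sum d_jf_j$ has boundary $\iota_*[\vd]=0$, so it equals $rL$ for some $r\in\Z$. By \eqref{eq:nu},
\begin{equation}\label{eq:r}
\sum_jd_j\,\nu(e_j,f_j)=(r-1)(n+1).
\end{equation}
If no index is exceptional, then $r=1$. Intersecting with $D'$ gives $\vdp=\sum d_jz_j$, and $z_j\ge0$ by Proposition~\ref{prop:classes}(1). In the Liouville case $z_j\ne0$. This is clear for $k=1$, and it follows from Proposition~\ref{prop:classes}(2) for $k\ge2$.

Now let $j_0$ be exceptional. Then $d_{j_0}\epsilon=(r-1)(n+1)$, so $d_{j_0}=3$ by \eqref{eq:distinct}. In particular $|\vd|\ge3$, and $\la$ has zero period on every $S_{e_j}$.

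Suppose that $n$ is odd. Then $\epsilon<0$, so $r\le0$. Write $\iota^*\omega=e^\rho d\la$ and consider the homomorphism $f\mapsto\omega(f)-e^\rho\int_{\partial f}\la$ on $H_2(M,\iota X)$. It is $1$ on $L$, and it is positive on each $f_j=g_{e_j}$. So $r>0$, a contradiction.

Hence $n$ is even and $n+1$ divides $3n/2$. This forces $n=2$ and $r=2$. Intersecting with $D'$ gives
\[
3(\vdp-z_{j_0})+\sum_{j\ne j_0}d_jz_j=2\vdp,
\]
which rearranges to
\[
\vdp=3(\vdp-2z_{j_0})+\sum_{j\ne j_0}d_j(2z_j).
\]
By Proposition~\ref{prop:classes}, the vectors $\vdp-2z_{j_0}$ and $2z_j$ are nonnegative, and they are nonzero if $\iota$ is Liouville.
\end{proof}

\section{Hypersurface complements II: allowing hyperplanes}\label{sec:II}

In this section $\iota:X\es X'$ is a Liouville embedding, $|\vd|,|\vdp|\ge n+1$, and some entry of $\vd$ equals $1$. Put $I=\{j:d_j\ge2\}$.

The relation $\vd\preceq\vdp$ now becomes a packing problem. Given a map $\alpha:I\to\{1,\dots,k'\}$, call $a$ \emph{overloaded} if $\sum_{\alpha(j)=a}d_j>d'_a$. Suppose that no $a$ is overloaded. Then $\vdp-\sum_{j\in I}d_je_{\alpha(j)}$ is nonnegative. Since $|\vd|\le|\vdp|$ by Theorem~\ref{thm:GSobs}, it can be split into one nonzero nonnegative vector for each entry $1$ of $\vd$. Hence $\vd\preceq\vdp$. Our task is to find such an $\alpha$.

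\subsection{Some lemmas}
Fix $a$ and put $N=d'_a$. Let $\zeta_j\in\{0,\dots,N-1\}$ be the $a$th coordinate of $\iota_*[e_j]$ modulo $N$. Let $J$ be a nonempty set of indices $j$ with $\zeta_j\ne0$, and put $\ell=\sum_{j\in J}d_j$.

\begin{lemma}\label{lem:large}
Put $t=\lceil N/\max_{j\in J}\zeta_j\rceil\ge2$. If $\ell>N$, then $(1-1/t)\,\ell<n+1$. In particular $\ell\le2n+1$.
\end{lemma}

\begin{proof}
Take $x_i$, $y_i$ and $q$ from Theorem~\ref{thm:GSobs}, and put $m_i=\sum_{j\in J}x_{i,j}$. Call $i$ \emph{light} if $x_i$ is supported in $J$ and $m_i<t$.

For light $i$, the integer $\sum_jx_{i,j}\zeta_j$ lies in $[m_i,N-1]$ and is congruent to $y_{i,a}\ge0$ modulo $N$. So $y_{i,a}\ge m_i$, and the light $m_i$ add up to at most $N$. For every other $i$ we have $|x_i|-1\ge(1-1/t)m_i$. Since $\sum m_i=q\ell$, we get
\[
(q-1)(n+1)\ge(1-1/t)(q\ell-N)>(1-1/t)(q-1)\ell .
\]
This excludes $q=1$, and dividing by $q-1$ gives the claim.
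\end{proof}

The next obstruction is topological. It uses the classical device of comparing twisted intersection forms. For a tuple $(s_1,\dots,s_m)$, let $b(s_1,\dots,s_m)$ be the absolute value of the Euler characteristic of the corresponding complement. This Euler characteristic is the coefficient of $h^n$ in $(1+h)^{n+1}/\prod(1+s_ih)$. Substituting $T=-h/(1+h)$ shows that $b$ is the coefficient of $T^n$ in
\[
(1+T)^{m-2}\prod_i\bigl(1-(s_i-1)T\bigr)^{-1}.
\]
For $m\ge2$, it does not decrease when entries are enlarged or appended. We have
\[
b(s,1)=(s-1)^n,\qquad b(s)=\frac{(s-1)^{n+1}+(-1)^n}{s}.
\]
Also $b(3,2,1)=10$ and $b(4)=7$ for $n=2$, while $b(3,2,1)=22$ and $b(4)=20$ for $n=3$. Write $\vd_J=(d_j)_{j\in J}$.

\begin{lemma}\label{lem:twist}
If $\sum_{j\in J}d_j\zeta_j\not\equiv0\pmod N$, then $b(\vd_J,1)\le b(N)$.
\end{lemma}

\begin{proof}
We use the following standard fact \cite{EV}. Let $V$ be a smooth affine variety with a simple normal crossing compactification. Let $\calL$ be a rank one local system with nontrivial monodromy around each boundary component. Then $H^*_c(V;\calL)\to H^*(V;\calL)$ is an isomorphism, and both groups are concentrated in degree $\dim_\C V$.

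Let $\calL$ be the local system on $M\setminus D'_a$ with meridional monodromy $e^{2\pi i/N}$. Pull it back to $\operatorname{Int}X\cong M\setminus D$. The map
\[
\theta:H^n_c(M\setminus D;\calL)\to H^n(M\setminus D;\calL)
\]
factors through $H^n_c(M\setminus D'_a;\calL)$, so its rank is at most $b(N)$.

Put $J'=\{j:\zeta_j\ne0\}$. The sum of $d_j\zeta_j$ over all $j$ is divisible by $N$, so $J'$ strictly contains $J$. The local system extends to $V=M\setminus\bigcup_{j\in J'}D_j$, and $\theta$ factors as
\[
H^n_c(M\setminus D;\calL)\to H^n_c(V;\calL)\cong H^n(V;\calL)\to H^n(M\setminus D;\calL).
\]
The closed set $V\cap D$ is the union of the remaining components. An $s$-fold intersection of these has compactly supported twisted cohomology only in degree $n-s$. By the Mayer--Vietoris spectral sequence, $H_c^*(V\cap D;\calL)$ is concentrated in degree $n-1$. So the first arrow is surjective. The last arrow is injective, by Poincar\'e duality and the same argument for $\calL^{-1}$. Hence $\theta$ has rank $b(\vd_{J'})\ge b(\vd_J,1)$.
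\end{proof}

\subsection{Completing the obstruction}

\begin{prop}\label{prop:II}
If $n\le3$, or if there is no critical pair, then $\vd\preceq\vdp$.
\end{prop}

\begin{proof}
We may assume $I\ne\varnothing$. Put $c_j=\lfloor d_j/2\rfloor$. Since $\vd$ has an entry $1$, Proposition~\ref{prop:classes}(2) applies to every admissible vector.

\emph{Step 1: the assignment.}
For each $j\in I$ which is not reversed, choose $\alpha(j)$ in the support of $z_j$. Let $u=\sum c_jz_j$, summed over these indices. By Proposition~\ref{prop:classes} we have $2u\le\vdp$.

If there is a reversed index $j_0$, then $c_{j_0}=1$ and the vector $c=(c_j)$ is reversed. So $z_c=z_{j_0}-u$ is nonnegative and nonzero. Choose $\alpha(j_0)=a$ with $z_{j_0,a}>u_a$.

Fix $a$, and put $J=\alpha^{-1}(a)$ and $N=d'_a$. For $j\in J$ we have $1\le z_{j,a}\le N/2$, so $\zeta_j\ne0$. Moreover,
\begin{equation}\label{eq:load}
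\begin{aligned}
\sum_{j\in J}2c_jz_{j,a}&\le N&&\text{if $J$ contains no reversed index},\\
2+\sum_{j\in J\setminus\{j_0\}}2c_jz_{j,a}\le2z_{j_0,a}&\le N&&\text{if $j_0\in J$}.
\end{aligned}
\end{equation}
In both cases $\sum_{j\in J}2c_j\le N$.

\emph{Step 2: overloading gives a critical pair.}
Suppose that $a$ is overloaded. Lemma~\ref{lem:large} gives $\ell\le2n+1$. If $J=\{j\}$, then \eqref{eq:load} forces $d_j=N+1$ and $\zeta_j=1$. Lemma~\ref{lem:twist} then gives $N^n\le b(N)$, which is false. So $(J,a)$ is a critical pair. This proves the proposition when there is none.

\emph{Step 3: $n=3$.}
No index is reversed. If $a$ is overloaded, then $\ell\le7$, so $\vd_J$ has at most two odd entries and $\sum_{j\in J}2c_j\ge\ell-2$. Now \eqref{eq:load} forces $z_{j,a}=1$ for all $j\in J$. Thus $t=N\ge4$ in Lemma~\ref{lem:large}. The inequalities $\ell>N$ and $(1-1/N)\ell<4$ leave only $N=4$ and $\vd_J=(3,2)$. Lemma~\ref{lem:twist} then gives $22\le20$, a contradiction.

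\emph{Step 4: $n=2$, with no reversed cubic.}
The only critical pairs have $\vd_J=(3,2)$ and $N=4$. By \eqref{eq:load}, the residues $\zeta_j$ are $(1,1)$, or $(1,2)$ if the conic is reversed. In either case $\sum_{j\in J}d_j\zeta_j$ is odd. Lemma~\ref{lem:twist} gives $10\le7$, a contradiction.

\emph{Step 5: $n=2$, with $j_0$ reversed and $d_{j_0}=3$.}
We first show that every entry of $z_{j_0}$ is positive. In Theorem~\ref{thm:GSobs}, call $i$ \emph{pure} if $x_i$ is a multiple of $e_{j_0}$. Then $|x_i|-1=x_{i,j_0}-1$ for pure $i$, and $|x_i|-1\ge x_{i,j_0}$ for all other $i$. Since $\sum_ix_{i,j_0}=3q$ and $\sum_i(|x_i|-1)\le3(q-1)$, at least three indices are pure.

For pure $i$ we have $y_i=s_i\vdp-x_{i,j_0}z_{j_0}$ with $s_i\in\Z$. Here $s_i\ge1$, because $y_i\ge0$ and $z_{j_0}$ is nonnegative and nonzero. If $z_{j_0,a}=0$ for some $a$, then $y_{i,a}\ge d'_a$ for three indices $i$. This contradicts $\sum y_i=\vdp$.

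Since $2z_{j_0}\ne\vdp$, we can therefore redefine $\alpha(j_0)$ to be an index $a$ with
\[
2\le2z_{j_0,a}<d'_a=N .
\]
Every other index satisfies the first line of \eqref{eq:load}, so it is not overloaded, by Steps 2 and 4.

Suppose that $a$ is overloaded. Then $3\le N<\ell\le5$ by Lemma~\ref{lem:large}. So $\vd_J=(3,2)$, $N\le4$ and $z_{j_0,a}=1$. Since $u\le z_{j_0}$, the conic $j\in J$ also has $z_{j,a}=1$. Hence $\sum_{j\in J}d_j\zeta_j\equiv-3+2\not\equiv0\pmod N$. Lemma~\ref{lem:twist} gives $10\le b(N)\le7$, a contradiction.
\end{proof}

\section{Constructions}\label{sec:constr}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
The embeddings are provided by Theorem~\ref{thm:GSemb}. The converse is Proposition~\ref{prop:I} if no entry of $\vd$ is $1$, and Proposition~\ref{prop:II} otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The semigroup condition is automatic if some $d_j=1$. Otherwise its necessity is Proposition~\ref{prop:I}.

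Conversely, write $\vdp=\sum d_jz_j$ with $z_j\in\Z^{k'}_{\ge0}$, and let $K=\{j:z_j\ne0\}$. As in \cite{GS}, we fill in the components not indexed by $K$. The domain $X_{\vd}$ is a compact subset of $M\setminus\bigcup_{j\in K}D_j$, so it lies in a large sublevel set representing $X_{\vd_K}$. Both domains carry the form $\omega$, so this inclusion is symplectic. Since $\vd_K\preceq\vdp$, we can compose it with an embedding from Theorem~\ref{thm:GSemb}.
\end{proof}

\section{Possible extensions}\label{sec:ext}

\subsubsection*{The remaining cases}
Combining our results with \cite{GS}, a counterexample to the conjecture must have $n\ge4$, have an entry $d_j=1$, admit a critical pair, and violate \eqref{eq:GSrange}. For instance, our theorems do not decide whether $X_{(5,4,1)}\es X_{(8,3)}$ when $n=9$. Whitney spheres account for only $2\lfloor d_j/2\rfloor$ of the degree of $D_j$. The conjecture would follow if $\sum2c_j$ could be replaced by $\sum d_j$ at the end of Step 1 in the proof of Proposition~\ref{prop:II}.

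\subsubsection*{Sources of low degree}
When $\vd$ has an entry $1$ and $|\vd|\le n$, the criterion $\vd\preceq\vdp$ must be modified, since the subcritical domain $X_{(1,1)}$ Liouville embeds into the ball. Proposition~\ref{prop:classes} still constrains the components of degree at least two. We do not know how the hyperplanes should be counted in this range.

\begin{thebibliography}{FOOO}
\bibitem[AJ]{AJ} M.~Akaho and D.~Joyce, \emph{Immersed Lagrangian Floer theory}, J. Differential Geom. 86 (2010).
\bibitem[Bi]{Bi} P.~Biran, \emph{Lagrangian non-intersections}, Geom. Funct. Anal. 16 (2006).
\bibitem[BC]{BC} P.~Biran and O.~Cornea, \emph{Rigidity and uniruling for Lagrangian submanifolds}, Geom. Topol. 13 (2009).
\bibitem[CM]{CM} K.~Cieliebak and K.~Mohnke, \emph{Punctured holomorphic curves and Lagrangian embeddings}, Invent. Math. 212 (2018).
\bibitem[EEMS]{EEMS} T.~Ekholm, Y.~Eliashberg, E.~Murphy and I.~Smith, \emph{Constructing exact Lagrangian immersions with few double points}, Geom. Funct. Anal. 23 (2013).
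\bibitem[ES1]{ES1} T.~Ekholm and I.~Smith, \emph{Exact Lagrangian immersions with a single double point}, J. Amer. Math. Soc. 29 (2016).
\bibitem[ES2]{ES2} T.~Ekholm and I.~Smith, \emph{Exact Lagrangian immersions with one double point revisited}, Math. Ann. 358 (2014).
\bibitem[EV]{EV} H.~Esnault and E.~Viehweg, \emph{Logarithmic de Rham complexes and vanishing theorems}, Invent. Math. 86 (1986).
\bibitem[FOOO]{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP, 2009.
\bibitem[GS]{GS} S.~Ganatra and K.~Siegel, \emph{On the embedding complexity of Liouville manifolds}, J. Differential Geom. 127 (2024), 1019--1082; arXiv:2012.04627.
\bibitem[HW]{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension theory}, Princeton Univ. Press, 1941.
\bibitem[IS]{IS} S.~Ivashkovich and V.~Shevchishin, \emph{Reflection principle and $J$-complex curves with boundary on totally real immersions}, Commun. Contemp. Math. 4 (2002).
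\bibitem[La]{La} L.~Lazzarini, \emph{Relative frames on $J$-holomorphic curves}, J. Fixed Point Theory Appl. 9 (2011).
\bibitem[MS]{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., AMS, 2012.
\bibitem[MZ]{MZ} A.~Moreno and Z.~Zhou, \emph{A landscape of contact manifolds via rational SFT}, arXiv:2012.04182.
\bibitem[Pe]{Pe} A.~Perrier, \emph{Structure of $J$-holomorphic disks with immersed Lagrangian boundary conditions}, arXiv:1808.01849.
\bibitem[Se1]{Se1} P.~Seidel, \emph{Graded Lagrangian submanifolds}, Bull. Soc. Math. France 128 (2000).
\bibitem[Se2]{Se2} P.~Seidel, \emph{A biased view of symplectic cohomology}, Current Developments in Mathematics 2006, Int. Press, 2008.
\end{thebibliography}

\end{document}
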